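# Simple supermodules over arbitrary finite-dimensional Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a simple module over a finite-dimensional Lie algebra, and let $V$ be a finite-dimensional module. We prove that $V\otimes L$ has an essential socle. This answers a question of Chen, Coulembier and Mazorchuk. We also prove a related conjecture of Mackaay, Mazorchuk and Miemietz. As an application, we extend Mazorchuk's classification of simple $\mathfrak q_2$-supermodules to all algebraic Lie superalgebras.

## 1. Introduction

All Lie algebras and Lie superalgebras are finite-dimensional. The letters $V,W$ denote finite-dimensional modules, and $d(M)$ is the Gelfand–Kirillov dimension of $M$. Morphisms of supermodules are even, and $\Pi$ is the parity change.

### Known results

Mazorchuk [Ma] proved three statements about $\mathfrak q_2$.

1. Simple supermodules have finite length over $\mathfrak{gl}_2$.
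2. Up to parity, those with a given annihilator correspond, through one bimodule, to the simple $\mathfrak{gl}_2$-modules with a given annihilator.
3. A simple supermodule $S$ satisfies $S\cong\Pi S$ exactly when it is typical but not strongly typical.

Chen and Mazorchuk [CM] reduced the classification of simple supermodules to the even part for superalgebras of type I. In general, the obstacle is to show that a simple supermodule has a simple *submodule* over the even part. This led Chen, Coulembier and Mazorchuk to ask [CCM, Question Q2] whether $V\otimes L$ has an essential socle for every simple module $L$ over a Lie algebra. Stafford [St, Theorem 4.1] had shown that $V\otimes L$ can have infinite length.

The best previous results I know are these.

* In [CCM] the answer is shown to be yes in type $A$. The classification is then reduced to the even part for classical superalgebras whose even part has type $A$, including $\mathfrak q_n$.
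* Mackaay, Mazorchuk and Miemietz [MMM] show that the answer is yes for *holonomic* simple modules over complex semisimple Lie algebras, and in some further special cases. They leave the general semisimple case open. They also conjecture that "$L'$ is a quotient of some $V\otimes L$" is an equivalence relation on simple modules, and prove this in type $A$.

### New results

**Theorem A.** *Let $\mathfrak g$ be any Lie algebra over any field. Let $L$ be a simple $\mathfrak g$-module, $d=d(L)$, and let $V$ be a finite-dimensional $\mathfrak g$-module.*

*(a) The socle of $V\otimes L$ is essential and has finite length.*

*(b) $V\otimes L$ has a finite filtration in which each factor is either simple of GK dimension $d$, or of GK dimension less than $d$.*

*(c) Every simple subquotient of $V\otimes L$ of GK dimension $d$ is a quotient of some $W\otimes L$ and a submodule of some $W'\otimes L$. The relation "$L'$ is a quotient of some $W\otimes L$" is an equivalence relation.*

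Part (a) answers Question Q2 in full, and part (c) proves the conjecture just mentioned. Part (b) shows that the "strange" subquotients of [MMM] never occur.

**Theorem B.** *Let $\mathfrak s$ be any Lie superalgebra in characteristic zero, $\mathfrak g=\mathfrak s_{\bar0}$, and let $S$ be a simple supermodule.*

*(a) Over $\mathfrak g$, the module $S$ has an essential socle of finite length and a filtration as in A(b), with $d=d(S)$.*

*(b) Up to parity, $S$ is a quotient of $U(\mathfrak s)\otimes_{U(\mathfrak g)}L$ for a simple $\mathfrak g$-module $L$. Each such induced module has at most $2^{\dim\mathfrak s_{\bar1}}$ non-isomorphic simple quotients.*

Call the simple $\mathfrak g$-subquotients of $S$ of GK dimension $d(S)$ its *principal factors*.

For the exact classification, let $k$ be algebraically closed of characteristic zero, and let $\mathfrak g=\operatorname{Lie}G$ with $G$ a connected affine algebraic group. A $\mathfrak g$-module is *rational* if it is a union of finite-dimensional $G$-modules. For a $U(\mathfrak g)$-bimodule $X$, let $X^{\rm rat}$ be the largest rational submodule for the adjoint action. Put
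$$\mathcal L(M,N)=\operatorname{Hom}_k(M,N)^{\rm rat}.$$
For simple modules, write $L\sim L'$ if $L'$ is a quotient of $W\otimes L$ with $W$ rational. Attach to $L$ the data
$$R=U(\mathfrak g)/\operatorname{Ann}L,\qquad Q=\operatorname{Frac}R,\qquad A=\mathcal L(L,L),\qquad E=A\otimes_RQ,$$
where $Q$ is the Goldie quotient ring.

We call $\mathfrak s$ *algebraic* if $\mathfrak s_{\bar0}=\operatorname{Lie}G$ and $\mathfrak s_{\bar1}$ is rational. The group $G$ need not be reductive. Examples are the Lie superalgebras of all affine algebraic supergroups, among them $\mathfrak q_n$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.

**Theorem C.** *Let $\mathfrak s$ be algebraic. Then $\sim$ is an equivalence relation, and the principal factors of a simple supermodule lie in one class. For each simple $\mathfrak g$-module $L$, the space $E$ is a simple Artinian ring, of finite length as a right $Q$-module. The map $S\mapsto\mathcal L(L,S)\otimes_RQ$ is a bijection between the isomorphism classes of*

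* *simple $\mathfrak s$-supermodules with principal factors in the class of $L$, and*
* *simple $U(\mathfrak s)$–$E$-superbimodules $X$ with $X^{\rm rat}\ne0$.*

*The inverse sends $X$ to the unique simple quotient of $X^{\rm rat}\otimes_AL$.*

Theorems A–C are the main results. For $G=GL_n$ they give a statement in the form of Mazorchuk's theorem. A reduction to the even part in this case is already in [CCM]. The version below uses one bimodule for each annihilator and includes the parity.

**Theorem D.** *Let $k=\mathbb C$ and let $\mathfrak s$ be algebraic with $G=GL_n$. Let $S_0$ be a simple supermodule with a principal factor $L_0$, and put $B=\mathcal L(L_0,S_0)$.*

*For each simple $\mathfrak g$-module $L$ with $\operatorname{Ann}L=\operatorname{Ann}L_0$, the supermodule $B\otimes_{U(\mathfrak g)}L$ has a unique simple quotient $\Phi(L)$. The map $\Phi$ is a bijection from the isomorphism classes of such $L$ to the simple supermodules with annihilator $\operatorname{Ann}S_0$, up to isomorphism and parity. Moreover, $\Phi(L)\cong\Pi\Phi(L)$ if and only if $S_0\cong\Pi S_0$.*

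*For $\mathfrak q_n$, every annihilator is obtained from a highest weight supermodule $S_0=L(\lambda)$. The parity condition then says that the number of nonzero $\lambda_i$ is odd.*

**Finite length fails in general.** Theorem B(a) cannot be strengthened to finite length. Take Stafford's $\mathfrak a=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $L$ and $V$. Put $\mathfrak s_{\bar0}=\mathfrak a\oplus\mathbb Cz$ and $\mathfrak s_{\bar1}=V\oplus V^*$, with $z$ central, $[v,\xi]=\xi(v)z$ and $[V,V]=[V^*,V^*]=0$. With $z=1$, the odd part generates $\operatorname{End}(\bigwedge V)$. So $\bigwedge V\otimes L$ is a simple supermodule, and it contains $V\otimes L$.

**Method.** We use the standard passage from $\mathfrak g$-modules to modules over differential operators on $G$. There, tensoring with $V$ becomes a direct sum, and $L$ becomes semisimple modulo modules of smaller GK dimension. This produces partially defined homomorphisms. A growth estimate, modelled on Joseph's proof of Bernstein's inequality, shows that their denominators can be cleared inside $R$.

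## 2. Reduction of Theorem A

Write $U=U(\mathfrak g)$, with standard filtration $U_i$. From now on, the "dimension" of a module means its GK dimension, while $\dim$ is the vector space dimension.

We use the following standard facts ([KL, Chapter 7], [Ja, Kapitel 8]). If $M$ is generated by a finite-dimensional space $M_0$, then $\dim U_iM_0$ is eventually a polynomial in $i$ with leading term $e(M)i^{d(M)}/d(M)!$, where $e(M)$ is a positive integer. The dimension of an extension is the maximum of the dimensions of its ends, and $e$ is additive on the terms of top dimension. For $V\neq0$ we have $d(V\otimes M)=d(M)$ and $e(V\otimes M)=e(M)\dim V$.

Fix $L$ and $d=d(L)$. A finitely generated module of dimension at most $d$ is *small* if its dimension is less than $d$, and *pure* if it has no nonzero small submodule. The Serre quotient of these modules by the small ones is a finite length category.

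A nonzero module is *critical* if its quotient by any nonzero submodule has smaller dimension. Every nonzero finitely generated module contains a critical submodule: minimize first the dimension and then $e$. Nonzero submodules of a critical module are critical of the same dimension.

**Lemma 2.1** (cf. [CCM, §3.1]). *$W\otimes L$ has no nonzero small submodule or quotient.*

*Proof.* If $M$ is a nonzero submodule, then $L$ is a quotient of $W^*\otimes M$ by adjunction. If $M$ is a nonzero quotient, then $L$ embeds in $W^*\otimes M$. ∎

We will prove the following property.

> **(P)** For every critical subquotient $M$ of $V\otimes L$ with $d(M)=d$, there is a $W$ with $\operatorname{Hom}_U(W\otimes L,M)\neq0$.

**Lemma 2.2.** *If (P) holds for $L$ and $V$, then $V\otimes L$ has a finite filtration in which each factor is small or is a simple quotient of some $W\otimes L$. If (P) holds for all $L$ and $V$, then Theorem A holds for $\mathfrak g$.*

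*Proof.* Let $M$ be as in (P), and let $M'\subset M$ be a nonzero image of $W\otimes L$. It is critical and has no nonzero small quotient, so it is simple. Also $M/M'$ is small.

By induction on $e$, every finitely generated module of dimension $d$ has a finite filtration whose factors are small or critical of dimension $d$. This proves the first assertion and A(b).

A nonzero submodule of $V\otimes L$ contains a critical submodule, which has dimension $d$ by Lemma 2.1. So it contains a simple submodule. As $V\otimes L$ is noetherian, A(a) follows.

Let $L'$ be a simple subquotient of dimension $d$. By (P), it is a quotient of some $W\otimes L$, so $L$ embeds in $W^*\otimes L'$. By (P) for $L'$, the module $L$ is a quotient of some $W_1\otimes L'$. Hence the relation is symmetric, and $L'$ embeds in $W_1^*\otimes L$. Reflexivity and transitivity are clear. This proves A(c). ∎

## 3. The algebraic case

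In this section $k$ is algebraically closed of characteristic zero, $\mathfrak g=\operatorname{Lie}G$ with $G$ connected affine, and $n=\dim G$.

Put $I=\operatorname{Ann}L$, $R=U/I$ and $\delta=d(R)$, and let $R_i$ be the image of $U_i$. Fix $0\ne v\in L$ and put $L_i=U_iv$. By Quillen's lemma, $\operatorname{End}_UL=k$. The ring $R$ is prime noetherian. By Goldie's theorem, $Q$ is simple Artinian, and every essential right ideal of $R$, in particular every nonzero ideal, contains a regular element. See [MR] for these facts.

### 3.1. A growth estimate

Let $\mathcal O=k[G]$. An element $p\in U$ acts on $\mathcal O$ by a left-invariant differential operator $\partial_p$. Let $D=\mathcal O\#U$, with relations $xf-fx=\partial_xf$ for $x\in\mathfrak g$.

Choose a finite-dimensional generating space $\mathcal O_1\subset\mathcal O$ that is stable under left and right translations and contains $1$ and the matrix coefficients of $g\mapsto\operatorname{Ad}(g^{-1})$. Put $\mathcal O_i=\mathcal O_1^{\,i}$. Then $\dim\mathcal O_i$ is eventually a polynomial of degree $n$.

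The algebra $D$ is a quotient of $U(\mathfrak g\ltimes\mathcal O_1)$. So it has a standard filtration $D_i$, and the facts on dimension in §2 apply to $D$-modules.

**Lemma 3.1.** *There is an integer $c$ such that, for each $g\in G$, the functionals $f\mapsto(\partial_pf)(g)$ with $p\in U_{ci}$ exhaust $\mathcal O_i^*$. Every linear map $\mathcal O_i\to\mathcal O$ is the restriction of an operator in $\mathcal O\,U_{ci}$.*

*Proof.* Embed $G$ in affine space using $\mathcal O_1$, and let $c$ be its degree. By Bézout's theorem, the divisor of a nonzero $f\in\mathcal O_i$ has degree at most $ci$. So $f$ vanishes to order at most $ci$ at the smooth point $g$. In characteristic zero, the functionals with $p\in U_m$ form the dual of $\mathcal O/\mathfrak m_g^{m+1}$. This proves the first claim.

The $\mathcal O$-linear map $\mathcal O\otimes U_{ci}\to\operatorname{Hom}_k(\mathcal O_i,\mathcal O)$ is therefore onto on every fibre. By Nakayama's lemma it is onto. ∎

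**Lemma 3.2.** *Let $N$ be a nonzero $D$-module generated by a finite-dimensional space $N_0$. Put $N_i=D_iN_0$ and*
$$F_i=\{\varphi\in\operatorname{Hom}_U(L,N):\varphi(v)\in N_i\}.$$
*There is a constant $C$ with $\dim F_i\le C\,i^{\,\delta+d(N)-n-d}$ for all $i\geq1$.*

*Proof.* Put $Y=\{y\in N_{2i}:Iy=0\}$ and $m=ci$. We claim that the map
$$\mathcal O_i\otimes Y\longrightarrow\operatorname{Hom}_k(R_m,N_{m+3i}),\qquad f\otimes y\longmapsto(u\mapsto f\,u\,y)$$
is injective. It is well defined because $IY=0$.

Let $\sum_jf_j\otimes y_j$ lie in the kernel, with the $f_j$ linearly independent. We show by induction on $a\le m$ that
$$\sum_j(\partial_pf_j)\,u\,y_j=0\qquad\text{for }p\in U_a,\ u\in U_{m-a}.$$
The case $a=0$ is the assumption. The inductive step follows from the identity
$$\sum_j(\partial_{xp}f_j)\,u\,y_j=x\sum_j(\partial_pf_j)\,u\,y_j-\sum_j(\partial_pf_j)\,xu\,y_j\qquad(x\in\mathfrak g).$$
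Taking $a=m$ and $u=1$, we get $\sum_jP(f_j)y_j=0$ for all $P\in\mathcal O\,U_m$. By Lemma 3.1, $P$ can send any one $f_j$ to $1$ and the others to $0$. So all $y_j$ vanish, which proves the claim.

Since $L$ is simple with $\operatorname{End}_UL=k$, the evaluation map $\operatorname{Hom}_U(L,N)\otimes L\to N$ is injective. It sends $F_i\otimes L_i$ into $Y$. Hence
$$\dim\mathcal O_i\cdot\dim L_i\cdot\dim F_i\le\dim R_{ci}\cdot\dim N_{(c+3)i},$$
and the bound follows. ∎

### 3.2. Passing to $D$-modules

For a finitely generated $U$-module $M$, put $\widetilde M=D\otimes_UM=\mathcal O\otimes M$. We view its elements as functions $y\colon G\to M$. An element $x\in\mathfrak g$ acts by $\nabla_x=\partial_x\otimes1+1\otimes x$. We need four properties.

**(D1)** *The functor $M\mapsto\widetilde M$ is exact, $\operatorname{Hom}_D(\widetilde M,N)=\operatorname{Hom}_U(M,N)$, and $d(\widetilde M)=n+d(M)$.*

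The last equality follows from $D_iM_0\subset\mathcal O_i\otimes U_iM_0\subset D_{2i}M_0$.

**(D2)** *If $V$ is rational, then $\widetilde{V\otimes M}\cong\widetilde M^{\oplus\dim V}$.*

The isomorphism sends $y$ to the function $g\mapsto(g\otimes1)y(g)$.

**(D3)** *There is a bijection $\mathcal L(M,M')\to\operatorname{Hom}_D(\widetilde M,\widetilde{M'})$, compatible with composition, given by*
$$b\mapsto\tilde b,\qquad(\tilde by)(g)=(g^{-1}\cdot b)(y(g)).$$

Differentiation shows that $\tilde b$ commutes with each $\nabla_x$, and $b$ is recovered at $g=1$. Conversely, a $D$-map is the same as a $U$-map $M\to\mathcal O_i\otimes M'$ for some $i$, that is, a $U$-map $\mathcal O_i^*\to\operatorname{Hom}_k(M,M')$. The module $\mathcal O_i^*$ is rational, and by Lemma 3.1 it is generated by evaluation at $1$. So the $D$-map is determined by its value at $1$, and this value lies in $\mathcal L(M,M')$.

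In particular, each $u\in U$ gives a $D$-endomorphism $\tilde u$ of $\widetilde M$.

**(D4)** *A $D$-submodule $Y\subset\widetilde M$ that is stable under all $\tilde u$ equals $\widetilde{M'}$ for a submodule $M'\subset M$.*

For $z\in\mathfrak g$, write $\operatorname{Ad}(g^{-1})z=\sum_ja_j(g)x_j$. The right-invariant vector field of $z$ is $\sum_ja_j\partial_{x_j}$. It acts on the first factor of $\mathcal O\otimes M$ as $\sum_ja_j\nabla_{x_j}-\tilde z$, so it preserves $Y$.

Over the algebra generated by $\mathcal O$ and the right-invariant vector fields, $\mathcal O$ is a simple module with endomorphism ring $k$, because $G$ is smooth and connected. Hence $Y=\mathcal O\otimes M'$ for a subspace $M'$. Stability under the $\nabla_x$ makes $M'$ a submodule.

### 3.3. Clearing denominators

For $D$-modules we use the words *small* and *pure* with $n+d$ in place of $d$. Let $\mathcal C$ be the category of finitely generated $D$-modules of dimension at most $n+d$, modulo the small ones. Its objects have finite length.

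If $M$ is pure, then $\widetilde M$ is pure. Indeed, its largest small submodule is stable under all endomorphisms, so it is zero by (D4) and (D1).

For $M$ of dimension at most $d$, define
$$H(M)=\operatorname{Hom}_{\mathcal C}(\widetilde L,\widetilde M),\qquad E=H(L).$$
Proposition 3.4 will show that this is the ring $E$ of the introduction. The space $H(M)$ is a $U$–$E$-bimodule. If $M$ is pure, then (D3) gives an embedding $\mathcal L(L,M)\subset H(M)$. In particular, $R\subset A\subset E$.

**Proposition 3.3.** *In $\mathcal C$, the object $\widetilde L$ is a finite direct sum of copies of one simple object. So $E$ is simple Artinian. Regular elements of $R$ are invertible in $E$, so $Q\subset E$.*

*Proof.* Consider a subobject of $\widetilde L$ stable under all $\tilde u$. Represent it by a submodule $Y$ with $\widetilde L/Y$ pure. Then $(\tilde uY+Y)/Y$ is small, hence zero. By (D4), $Y$ is $0$ or $\widetilde L$. Applying this to an isotypic component of the socle proves the first claim.

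Let $\tau$ be the set of $a\in E$ with $ra=0$ for some regular $r\in R$. By the Ore condition, $\tau$ is an $R$–$E$-subbimodule. Write $\tau=\varepsilon E$ with $\varepsilon$ idempotent. The image of $\varepsilon$ is stable under all $\tilde u$, so $\varepsilon$ is $0$ or $1$. Since $1\notin\tau$, we get $\tau=0$. Thus left multiplication by a regular $r$ is injective on the Artinian ring $E$, and $r$ is invertible. ∎

**Proposition 3.4.** *Let $M$ be pure and $f\in H(M)$. Then $fr\in\mathcal L(L,M)$ for some regular $r\in R$. Hence $H(M)=\mathcal L(L,M)\otimes_RQ$. Moreover, $E$ has finite length as a right $Q$-module.*

*Proof.* Since $\widetilde M$ is pure, $f$ is represented by a $D$-map $Y\to\widetilde M$, where $Y\subset\widetilde L$ and $N=\widetilde L/Y$ is small. It suffices to find a regular element in the right ideal
$$J=\{r\in R:\tilde r\widetilde L\subset Y\}.$$
We may assume $N\ne0$. The space $R/J$ embeds in $\operatorname{Hom}_D(\widetilde L,N)=\operatorname{Hom}_U(L,N)$. For $r\in R_i$ we have
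$$\tilde r(1\otimes v)\in\mathcal O_i\otimes L_i\subset D_{2i}(1\otimes v).\tag{1}$$
So the image of $R_i$ lies in the space $F_{2i}$ of Lemma 3.2, where $N_0$ is spanned by the image of $1\otimes v$. Since $d(N)\le n+d-1$, that lemma gives $d(R/J)<\delta$.

Every nonzero right ideal $J'$ has dimension $\delta$. Indeed, the ideal $RJ'$ is a finite sum of images of $J'$, and it contains a regular element. So $J'$ cannot embed in $R/J$. Thus $J$ is essential, and it contains a regular element.

For the last claim, apply Lemma 3.2 to $N=\widetilde L$. Suppose $a_1,\dots,a_m\in A$ are right linearly independent over $R$. By (1), there is a constant $b$ with $\bigoplus_ja_jR_i\subset F_{2i+b}$ for all $i$. Hence $m\dim R_i\le C(2i+b)^\delta$. Letting $i\to\infty$ bounds $m$ independently of the $a_j$. If $E$ had infinite length over $Q$, it would contain free $Q$-modules of every rank. Clearing denominators would then contradict this bound. ∎

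**Corollary 3.5.** *On subquotients of the modules $V\otimes L$ with $V$ rational, the functor $H$ is exact and vanishes precisely on the small modules. Property (P) holds for rational $V$, with $W$ rational.*

*Proof.* Let $M$ be such a subquotient. By (D2) and Proposition 3.3, $\widetilde M$ is, in $\mathcal C$, a direct sum of copies of the simple summand of $\widetilde L$. This proves the first statement.

If $M$ is critical of dimension $d$, then it is pure and $H(M)\ne0$. By Proposition 3.4, $\mathcal L(L,M)$ contains a nonzero finite-dimensional rational submodule $W$. The evaluation map $W\otimes L\to M$ is a nonzero homomorphism. ∎

By the proof of Lemma 2.2, statement A(c) therefore also holds with all the finite-dimensional modules required to be rational.

## 4. Proof of Theorem A

It remains to prove (P) in general. In positive characteristic, all simple modules are finite-dimensional, and we can take $W=M\otimes L^*$. So let the characteristic be zero.

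### 4.1. Algebraically closed fields

By Ado's theorem, $\mathfrak g$ has a faithful finite-dimensional module $V'$. Let $G\subset GL(V)\times GL(V')$ be the smallest closed subgroup whose Lie algebra contains $\mathfrak g$. It is connected, and $[\operatorname{Lie}G,\operatorname{Lie}G]=[\mathfrak g,\mathfrak g]$ by Chevalley's theorem [Bo, §7]. So $\mathfrak g$ is reached from $\operatorname{Lie}G$ by a chain of ideals, each of codimension one in the preceding one.

By Corollary 3.5, (P) holds over $\operatorname{Lie}G$ for $V$ and all simple modules. It therefore suffices to prove the next lemma.

**Lemma 4.1.** *Let $\mathfrak g$ be an ideal in $\mathfrak g_1=\mathfrak g\oplus kx$, and let $V$ be a finite-dimensional $\mathfrak g_1$-module. If (P) holds for $V$ and all simple $\mathfrak g_1$-modules, then it holds for $V$ and all simple $\mathfrak g$-modules $L$.*

*Proof.* Write $\operatorname{Ind}M=U(\mathfrak g_1)\otimes_UM=\bigoplus_jx^j\otimes M$. It has dimension $d(M)+1$. The subspaces $\bigoplus_{j\le m}x^j\otimes M$ form a $\mathfrak g$-filtration with all factors isomorphic to $M$. We first observe:

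> $(*)$ Let $M$ be critical of dimension $d$. If $W\otimes L$ has a nonzero $\mathfrak g$-map to a quotient of $\operatorname{Ind}M$, then it has a nonzero map to $M$.

Indeed, $W\otimes L$ is finitely generated, so the filtration gives a nonzero map to some quotient of $M$. Proper quotients of $M$ are small, and Lemma 2.1 excludes them.

Now let $M$ be a critical subquotient of $V\otimes L$ of dimension $d$.

*Case 1: $\operatorname{Ind}L$ is simple.* The noetherian module $\operatorname{Ind}M$ has a critical quotient of dimension $d+1$. This is a subquotient of $\operatorname{Ind}(V\otimes L)\cong V\otimes\operatorname{Ind}L$. By hypothesis, it receives a nonzero map from some $W\otimes\operatorname{Ind}L\cong\operatorname{Ind}(W\otimes L)$. Now apply adjunction and $(*)$.

*Case 2: $\operatorname{Ind}L$ has a nonzero proper submodule $N$.* We first extend $L$ to $\mathfrak g_1$. Let $m$ be the least $x$-degree of a nonzero element of $N$. Then $m\geq1$, and the leading coefficient identifies the elements of $N$ of degree at most $m$ with $L$. Write these elements as
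$$x^m\otimes w+x^{m-1}\otimes\theta(w)+\cdots\qquad(w\in L).$$
Acting by $y\in\mathfrak g$ gives $\theta y-y\theta=-m[x,y]$ on $L$. So letting $x$ act as $-\theta/m$ makes $L$ a simple $\mathfrak g_1$-module.

For a $\mathfrak g_1$-module generated over $\mathfrak g$ by a finite-dimensional space $Z$, the dimensions over $\mathfrak g$ and $\mathfrak g_1$ agree. Indeed, $xZ\subset U_aZ$ implies $xU_iZ\subset U_{i+a}Z$.

By Lemma 2.2, $V\otimes L$ has a finite $\mathfrak g_1$-filtration whose factors are small or are simple quotients of modules $W\otimes L$. Modulo small $\mathfrak g$-modules, $M$ is a simple object. So it is a composition factor of one of these simple quotients, say $S$.

Choose a critical $\mathfrak g$-submodule $M_1\subset S$. Then $S$ is a quotient of $\operatorname{Ind}M_1$ and is noetherian over $\mathfrak g$. So it has a finite filtration by quotients of $M_1$. Hence $d(M_1)=d$, and $M_1\cong M$ modulo small modules. As both modules are pure, some nonzero submodule $M_2\subset M_1$ embeds in $M$.

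Finally, $S$ is a quotient of both $\operatorname{Ind}M_2$ and $W\otimes L$. By $(*)$ there is a nonzero map $W\otimes L\to M_2\subset M$. ∎

### 4.2. Arbitrary fields of characteristic zero

Let bars denote extension of scalars to $\bar k$. A maximal submodule of $\bar L$ is finitely generated, so it has finitely many Galois conjugates. Their intersection descends to $k$ and is therefore zero. So $\bar L$ is a finite direct sum of conjugate simple modules $L^{(j)}$, all of dimension $d$.

Let $M$ be as in (P). The largest small submodule of $\bar M$ descends to $k$, so $\bar M$ is pure. Also, $\bar M$ has a finite filtration by subquotients of the modules $\bar V\otimes L^{(j)}$. Apply §4.1 to a critical submodule of the first nonzero step. This gives a nonzero map $W\otimes\bar L\to\bar M$.

The module $W$ and this map are defined over a finite extension $k'$ of $k$. Let $W'$ be the corresponding $k'$-form of $W$. Restricting scalars gives a nonzero map $W'\otimes_kL\to M^{\oplus[k':k]}$. This proves (P), and hence Theorem A. ∎

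## 5. Supermodules

Put $T=U(\mathfrak s)$ and $\Lambda=\bigwedge\mathfrak s_{\bar1}$. Symmetrization gives an $\operatorname{ad}\mathfrak g$-stable copy of $\Lambda$ in $T$ with $T=\Lambda\otimes U=U\otimes\Lambda$. So, as $\mathfrak g$-modules,
$$T\otimes_UM\cong\Lambda\otimes M,\qquad\operatorname{Hom}_U(T,M)\cong\Lambda^*\otimes M.$$

### Proof of Theorem B

The module $S$ is finitely generated over $U$, so one of its homogeneous components has a simple quotient $L'$. By adjunction, $S$ embeds in $\Lambda^*\otimes L'$, and $d(S)=d(L')$. Statements A(a) and A(b) pass to submodules. This proves (a).

In particular, $S$ contains a homogeneous simple $\mathfrak g$-submodule $L$. So up to parity it is a quotient of $T\otimes_UL$.

If $S_1,\dots,S_m$ are non-isomorphic simple quotients of $T\otimes_UL$, then their direct sum is also a quotient. Each $S_j$ contains $L$. Hence $m\,e(L)\le e(L)\dim\Lambda$. ∎

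### Proof of Theorem C

The statements on $E$ are Propositions 3.3 and 3.4. By the rational form of A(c), the relation $\sim$ is an equivalence. The embedding $S\subset\Lambda^*\otimes L'$ above shows that all principal factors of $S$ are equivalent to $L'$.

Say that $S$ *lies over* $L$ if its principal factors are equivalent to $L$. This holds if and only if $\mathcal L(L,S)\ne0$. Indeed, if $S$ lies over $L$, then a simple $\mathfrak g$-submodule of $S$ is a quotient of some $W\otimes L$ with $W$ rational. Conversely, a nonzero map $W\otimes L\to S$ makes $S$ a quotient of $\Lambda\otimes W\otimes L$.

Let $\mathcal A$ be the class of supermodules that are, over $\mathfrak g$, pure subquotients of some $V\otimes L$ with $V$ rational. It contains every simple $S$ lying over $L$. For $M\in\mathcal A$, the space $\mathcal L(L,M)$ is a $T$–$A$-superbimodule. So $H(M)=\mathcal L(L,M)\otimes_RQ$ is a $T$–$E$-superbimodule. For rational $W$ we have $\mathcal L(L,W\otimes L)=W\otimes A$, and hence
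$$H(W\otimes L)=W\otimes E.\tag{2}$$

**Lemma 5.1.** *Let $M,N\in\mathcal A$.*

*(a) Every subsuperbimodule of $H(M)$ equals $H(M')$ for a subsupermodule $M'\subset M$.*

*(b) If $M$ has no nonzero small quotient supermodule, then $\operatorname{Hom}_T(M,N)\to\operatorname{Hom}_{T\text{-}E}(H(M),H(N))$ is bijective.*

*Proof.* (a) Given $X\subset H(M)$, put $B=X\cap\mathcal L(L,M)$ and $M'=BL$. By Proposition 3.4, $X=BQ\subset H(M')$. Since $M$ is noetherian, $M'=WL$ for a finite-dimensional rational $W\subset B$. By (2) and the exactness of $H$, we get $H(M')=WE\subset X$.

(b) If $H(f)=0$, then the image of $f$ is small, hence zero. Given a map $H(M)\to H(N)$, its graph is $H(\Gamma)$ for some $\Gamma\subset M\oplus N$, by (a). The projection $\Gamma\to M$ becomes an isomorphism under $H$. So its kernel and cokernel are small, and therefore zero. Thus $\Gamma$ is the graph of the required map. ∎

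The lemma also applies with $\mathfrak s=\mathfrak g$. Let $S$ lie over $L$. A finite-dimensional rational $W\subset H(S)$ gives a $U$–$E$-map $W\otimes E\to H(S)$. By (2), Lemma 2.1 and Lemma 5.1(b), this map comes from a map $W\otimes L\to S$. Hence
$$H(S)^{\rm rat}=\mathcal L(L,S)\ne0.\tag{3}$$
By Lemma 5.1(a), $H(S)$ is simple. By Lemma 5.1(b), it determines $S$ up to isomorphism.

For surjectivity, let $X$ be a simple superbimodule containing a nonzero homogeneous rational $W$. Put $N=T\otimes_U(W\otimes L)\in\mathcal A$. By (2), applied to $\Lambda\otimes W$, we have $H(N)=T\otimes_U(W\otimes E)$. This maps onto $X$, with kernel $H(N')$ for some $N'\subsetneq N$. Any simple quotient $S$ of $N/N'$ lies over $L$, and $H(S)$ is a nonzero quotient of $X$. So $H(S)\cong X$.

It remains to identify the inverse. Let $X=H(S)$. By (3), evaluation is a surjection $\mathrm{ev}\colon X^{\rm rat}\otimes_AL\to S$. Let $\pi\colon X^{\rm rat}\otimes_AL\to S'$ be any surjection onto a simple supermodule. It gives a nonzero bimodule map $X^{\rm rat}\to\mathcal L(L,S')$, so $S'$ lies over $L$. Tensoring with $Q$ gives a nonzero map $H(S)\to H(S')$. This equals $H(f)$ for an isomorphism $f\colon S\to S'$, and then $\pi=f\circ\mathrm{ev}$. ∎

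We record two consequences of the proof.

* If $E=Q$, the last paragraph also works with $\otimes_U$ in place of $\otimes_A$.
* The left annihilator of $H(S)$ is $\operatorname{Ann}S$, because $\mathcal L(L,S)L=S$.

## 6. Proof of Theorem D

Let $k=\mathbb C$ and $G=GL_n$. We write $H_L$ for $H$ when $L$ varies. We use the following known fact.

> **(F)** Let $I$ be a primitive ideal of $U(\mathfrak{gl}_n)$. Finitely generated $U/I$-bimodules with rational adjoint action have finite length. Up to isomorphism, only one simple such bimodule has both annihilators equal to $I$.

It combines results of Bernstein–Gelfand and Joseph; see [BG, §5] and [Ja, Kapitel 5–7]. To recall how, use $\rho$-shifted weights. Let $\mu$ be a dominant weight for the central character of $I$, with stabilizer $\mathsf W_\mu$. The simple bimodules with this central character on both sides and with adjoint weights in the root lattice are the $\mathcal L(M(\mu),L(w\mu))$. Here $M(\mu)$ is the Verma module, and $w$ runs over the elements of the integral Weyl group that are longest in $\mathsf W_\mu w\mathsf W_\mu$. The two annihilators are those of $L(w\mu)$ and $L(w^{-1}\mu)$. The integral Weyl group is a product of symmetric groups, and these two ideals determine the two Robinson–Schensted tableaux of $w$ in each factor. So they determine $w$.

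**Lemma 6.1.** *Let $L$ be simple with annihilator $I$. Every simple $U$–$Q$-bimodule $X$ with $IX=0$ and $X^{\rm rat}\ne0$ is isomorphic to $Q$. Moreover, $E=Q$.*

*Proof.* Take a simple $U$-subbimodule $B'\subset X^{\rm rat}$. Its right annihilator is $I$, since regular elements of $R$ act invertibly on the right of $X$. The quotients of $U$ by the two annihilators of a Harish-Chandra bimodule have equal dimension [Ja, Kapitel 10]. So the left annihilator is also $I$. By (F), $B'$ is isomorphic to a minimal nonzero ideal of $R$. Therefore $X=B'\otimes_RQ\cong Q$.

By Proposition 3.4, $E$ is a $U$–$Q$-bimodule of finite length, and each of its simple subquotients has nonzero rational part. So all its composition factors are $Q$. If $E\ne Q$, then $E/Q$ contains a copy of $Q$. Thus there is $a\in E\setminus Q$ with $[a,R]\subset Q$, and hence with $[a,Q]\subset Q$.

We now use the classical argument for the simplicity of differential polynomial rings. By finite length, there is a nontrivial relation $\sum_{j\le m}a^jq_j=0$ with $q_j\in Q$. Take $m$ minimal. The possible coefficients $q_m$ form a nonzero ideal of $Q$, so we may assume $q_m=1$. Commuting the relation with $p\in Q$ gives a relation of lower degree, whose coefficient at $a^{m-1}$ is $[ma+q_{m-1},p]$. By minimality, $ma+q_{m-1}$ centralizes $Q$. By (3), it lies in $\operatorname{End}_UL=\mathbb C$. So $a\in Q$, a contradiction. ∎

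**Lemma 6.2.** *The annihilators of the principal factors of a simple supermodule $S$ are exactly the minimal primes over $U\cap\operatorname{Ann}S$.*

*Proof.* Let $L$ be a principal factor, and apply $H_L$ to the filtration in Theorem B(a). We obtain a filtration of $H_L(S)$ whose factors are the simple bimodules $H_L(L')$, for the principal factors $L'$. So some product of the primes $\operatorname{Ann}L'$ lies in $U\cap\operatorname{Ann}S$, and this ideal lies in each of them.

The space $U_i$ acts on $V\otimes L$ through $\operatorname{End}V\otimes R_i$. So $d(U/\operatorname{Ann}L')\le d(R)$, with equality by the symmetry of $\sim$. Hence there are no strict inclusions among these primes. ∎

**Lemma 6.3.** *Let $S,S'$ be simple supermodules that lie over the same class and have the same annihilator $\mathcal I$. Then $S'\cong S$ or $S'\cong\Pi S$.*

*Proof.* A product of minimal primes over $U\cap\mathcal I$ lies in $\mathcal I$. So for one such prime $P$,
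$$Z=\{t\in T/\mathcal I:tP=0\}\ne0.$$
By Lemma 6.2, $S$ has a principal factor $L$ with annihilator $P$. Put $X=H_L(S)$, so that $R=U/P$ and $E=Q$.

By the filtration in the proof of Lemma 6.2 and by Lemma 6.1, the $U$–$Q$-superbimodule $X/PX$ has composition factors $Q$ or $\Pi Q$. In particular, its left action extends to $Q$. Consider the space $\operatorname{Hom}_Q(X/PX,X)$ of all right $Q$-linear maps. Since $Q$ is semisimple, this is a $T$–$Q$-superbimodule with composition factors $X$ or $\Pi X$.

The algebra $T/\mathcal I$ acts faithfully on $X$, and $Z$ kills $PX$. So $Z$, and hence $Z\otimes_RQ$, embeds in $\operatorname{Hom}_Q(X/PX,X)$. Thus $Z\otimes_RQ$ is nonzero, and all its composition factors are $X$ or $\Pi X$.

The bimodule $Z\otimes_RQ$ depends only on $\mathcal I$ and $P$, and the same argument applies to $H_L(S')$. So $H_L(S')$ is isomorphic to $X$ or $\Pi X$. Theorem C finishes the proof. ∎

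*Proof of Theorem D.* Put $I=\operatorname{Ann}L_0$ and $X=H_{L_0}(S_0)$. By (3), $X^{\rm rat}=B$. By Lemma 6.1, all simple $L$ with annihilator $I$ have the same ring $E=Q$. So Theorem C and the remarks after its proof show that $B\otimes_UL$ has a unique simple quotient $\Phi(L)$, and
$$H_L(\Phi(L))\cong X.$$
It follows that $\operatorname{Ann}\Phi(L)=\operatorname{Ann}S_0$. Also, each of the conditions $\Phi(L)\cong\Pi\Phi(L)$ and $S_0\cong\Pi S_0$ is equivalent to $X\cong\Pi X$.

Suppose $\Phi(L)$ and $\Phi(L')$ agree up to parity. Then $L\sim L'$, and Lemma 6.1 gives $H_L(L')\cong Q=H_L(L)$. Hence $L'\cong L$, and $\Phi$ is injective.

Let $S$ be simple with $\operatorname{Ann}S=\operatorname{Ann}S_0$. By Lemma 6.2, it has a principal factor $L$ with annihilator $I$. By Lemma 6.3, $S$ is $\Phi(L)$ up to parity. So $\Phi$ is surjective.

Finally, let $\mathfrak s=\mathfrak q_n$. By Duflo's theorem [Du], $I$ is the annihilator of a simple highest weight module $L$. Then $\Phi(L)$ is a quotient of some $V\otimes L$, so up to parity it is a highest weight supermodule $L(\lambda)$. This recovers Musson's description of the annihilators [Mu].

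We have $L(\lambda)\cong\Pi L(\lambda)$ exactly when the highest weight space has the same property. That space is a simple supermodule over the Clifford algebra of a form of rank $\#\{i:\lambda_i\ne0\}$. It is isomorphic to its parity change exactly when this rank is odd. ∎

For $n=2$, exactly one $\lambda_i$ is nonzero precisely when $\lambda$ is typical but not strongly typical. This is Mazorchuk's criterion.
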